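\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Spectral measures of simplicial branching random walks}\\
\textbf{beyond arboreal complexes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the spectral measure of the simplicial branching random walk for a family of $k$-regular $d$-complexes. The first member of the family is the regular arboreal complex, and the last has the smallest Green function among all complexes of degree at most $k$. As an application we settle two conjectures of Rosenthal on the eigenvalue one: the conjecture for arboreal complexes is true, while the general one is true for $d=2$ and false for every $d\ge3$. We also determine, up to absolute constants, the largest possible spectral gap in every dimension and degree.
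\end{abstract}

\section{Introduction}

Among graphs of degree at most $k$, the $k$-regular tree is the one on which a random walk escapes most easily. Its spectral measure, found by Kesten \cite{Ke59}, therefore gives sharp bounds on the Green function and the spectral gap of every such graph.

The natural candidate for this role in dimension $d$ is the $k$-regular arboreal complex $T^d_k$ of Parzanchevski and Rosenthal \cite{PR17}. It is a universal object for $k$-regular complexes \cite{LLR18} and the local limit of random Steiner complexes \cite{RT20}. Rosenthal \cite[Theorem 1.1 and Corollary 1.2]{Ro14} used a branching random walk to compute its spectral measure. He found that the measure has an atom of mass $\frac{d+1-k}{d+1}$ at $1$ when $k\le d$, and that the walk is recurrent precisely when $k\le d+1$. This led him to conjecture that $1$ is an eigenvalue of the transition operator for every $d$-complex of degree at most $d$, or at least for every arboreal one \cite[Conjectures 4.3 and 4.4]{Ro14}.

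Two other works are close to this question. Linial and Peled \cite[Lemma 4.1]{LP16} gave a recursion for the corresponding atom of the unnormalized Laplacian on tree-like complexes. Bartmann and Keller \cite{BK26} showed that the upper Laplacian has a kernel when the links are recurrent. Their weights are locally summable, which for the weights used here would mean that the links of $(d-2)$-cells are finite.

In this paper we extend Rosenthal's computation to a family of $k$-regular complexes $T^d_{k,b}$, $0\le b\le k-1$, with $T^d_{k,0}=T^d_k$, and deduce sharp bounds for arbitrary complexes. It turns out that $T^d_k$ is extremal among arboreal complexes but not in general. Without the arboreal assumption, the critical degree is $2$ in every dimension.

\subsection{The model}

Throughout, $d,k\ge2$ and $X$ is a $d$-complex in which every $(d-1)$-cell lies in at least one $d$-cell. We say that $X$ has \emph{degree at most $k$} (is \emph{$k$-regular}) if every $(d-1)$-cell lies in at most (exactly) $k$ of them.

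In the $p$-lazy simplicial branching random walk of \cite{Ro14}, a particle on an oriented $(d-1)$-cell remains there with probability $p$. Otherwise it picks a uniformly random coface and is replaced by $d$ particles, one on each neighboring cell in that coface. Starting from one particle on $\sigma$, let $\mathscr E^p_n(\sigma,\sigma)$ be the expected number of particles on $\sigma$ at time $n$ minus the expected number on the oppositely oriented cell.

Let $\mu_\sigma$ be the spectral probability measure at $\sigma$ of the operator $\mathscr A_0=I-\Delta^+$ on square-summable forms, and let
\[
G_\sigma(z)=\int\frac{d\mu_\sigma(x)}{z-x},\qquad \lambda(X)=\min\operatorname{Spec}\Delta^+
\]
be the Green function and the spectral gap. By \cite[Lemma 3.2]{Ro14}, $\mathscr E_n^p(\sigma,\sigma)=\int(p+(1-p)x)^n\,d\mu_\sigma(x)$. Hence, for $\frac{d-1}{d+1}<p<1$,
\begin{equation}\label{eq:visits}
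\sum_{n\ge0}\mathscr E_n^p(\sigma,\sigma)=\frac{1}{1-p}\lim_{z\downarrow1}G_\sigma(z).
\end{equation}
The walk is \emph{recurrent at $\sigma$} if this sum is infinite, and \emph{transient} if it is finite for all $\sigma$. If $\lambda(X)>0$, then the walk is transient and $1$ is not in the spectrum of $\mathscr A_0$.

\begin{defn}\label{def:T}
Let $0\le b\le k-1$, and let $S_b$ be the tree with root $w_0$ in which every vertex has $b$ children. A \emph{block} with \emph{base} $\sigma=\{v_1,\dots,v_d\}$ is obtained by taking a new copy of $S_b$ and forming the complex with $d$-cells
\[
\sigma\cup\{w_0\}\qquad\text{and}\qquad(\sigma\setminus v_i)\cup\{w,w'\},\quad 1\le i\le d,\quad ww'\text{ an edge of }S_b .
\]
Inside the block the base has degree $1$. The other $(d-1)$-cells are the cells $(\sigma\setminus v_i)\cup\{w\}$ of \emph{type I}, which have degree $b+1$, and the cells $(\sigma\setminus\{v_i,v_j\})\cup\{w,w'\}$ of \emph{type II}, which have degree $2$.

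To build $T^d_{k,b}$, attach $k$ blocks to a $(d-1)$-cell $\sigma_0$, called the \emph{root}. Then, recursively, attach $k-1-b$ blocks to each new cell of type I and $k-2$ blocks to each new cell of type II.
\end{defn}

The complex $T^d_{k,b}$ is $k$-regular. When $b=0$ a block is a single $d$-cell, so $T^d_{k,0}=T^d_k$. We write $\mu_{d,k,b}$ and $G_{d,k,b}$ for the spectral measure and the Green function at the root.

\subsection{Main results}

Our first result describes these measures in terms of the rational function
\[
\Phi(u)=\frac1k\left(u+1+\frac{(k-1-b)d}{u+d}+\frac{b}{u+1}\right).
\]

\begin{thm}\label{thm:measure}
The measure $\mu_{d,k,b}$ consists of an absolutely continuous part and at most three atoms.
\begin{enumerate}
\item If the equation $\Phi(u)=x$, which has degree at most three, has a solution with $\Imm u>0$, then the density at $x$ is
\[
\rho_{d,k,b}(x)=\frac{d\,\Imm u}{\pi\,|x(u+d)-d|^2}.
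\]
Otherwise the density at $x$ is zero.
\item The atoms are the points $\frac d{u+d}$, where $u$ is a real solution of $\Phi(u)=\frac{d}{u+d}$ with $\Phi'(u)>0$. The mass of such an atom is $\Phi'(u)\big/\big(\Phi'(u)+d(u+d)^{-2}\big)$.
\end{enumerate}
\end{thm}

The case $b=0$ is \cite[Theorem 1.1]{Ro14}; see Remark \ref{rem:b0}. Next we show that both ends of the family are extremal.

\begin{thm}\label{thm:compare}
Let $X$ be a $d$-complex of degree at most $k$, let $\sigma\in X^{d-1}$ and let $z>1$. Then $G_\sigma(z)\ge G_{d,k,k-1}(z)$. If $X$ is arboreal, then $G_\sigma(z)\ge G_{d,k,0}(z)$.
\end{thm}

\begin{cor}\label{cor:compare}
Let $X$ be a $d$-complex of degree at most $k$, let $\sigma\in X^{d-1}$ and let $\frac{d-1}{d+1}<p<1$.
\begin{enumerate}
\item We have
\[
\sum_{n\ge0}\mathscr E^p_n(\sigma,\sigma)\ge\frac1{1-p}\cdot\frac{k+d-2}{k-2},
\]
with equality at the root of $T^d_{k,k-1}$. For $k=2$ both sides are infinite.
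\item If $X$ is arboreal and $k\le d+1$, then the walk is recurrent at $\sigma$ and $\mu_\sigma(\{1\})\ge\frac{d+1-k}{d+1}$, with equality for $T^d_k$.
\end{enumerate}
\end{cor}

Part (2) proves \cite[Conjecture 4.4]{Ro14} with the optimal mass. For general complexes the answer is different.

\begin{thm}\label{thm:conj}
Let $d\ge2$.
\begin{enumerate}
\item One is an eigenvalue of $\mathscr A_0$ for every $d$-complex of degree at most $2$.
\item For every $k\ge3$ there is a $k$-regular $d$-complex $X$ with $\lambda(X)>0$. Given $R$, it can be chosen so that every $\mu_\sigma$ has the same first $R$ moments as the spectral measure of $T^d_k$.
\end{enumerate}
\end{thm}

Thus \cite[Conjecture 4.3]{Ro14} holds for $d=2$ and fails for all $d\ge3$, already in degree three. Our last result says how large the gap can be.

\begin{thm}\label{thm:gap}
Let $\Lambda(d,k)$ be the supremum of $\lambda(X)$ over all $d$-complexes of degree at most $k$. There is an absolute constant $C$ such that, for all $d\ge2$,
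\[
\Lambda(d,2)=0,\qquad \frac1{15d^2}\le\Lambda(d,3)\le\frac C{d^2},
\]
and
\[
\frac18\cdot\frac{k-2}{k+d-2}\le\Lambda(d,k)\le\frac{k-2}{k+d-2}\qquad\text{for }k\ge4 .
\]
The lower bounds hold for the $k$-regular complex $T^d_{k,\lfloor k/2\rfloor}$.
\end{thm}

We do not know the exact value of $\Lambda(d,k)$ for $k\ge3$.

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation. Section \ref{sec:T} studies $T^d_{k,b}$ and proves Theorem \ref{thm:measure}; the simplest counterexample to the general conjecture appears there in Corollary \ref{cor:ladder}. Theorem \ref{thm:compare} and its corollary are proved in Section \ref{sec:compare}, Theorem \ref{thm:conj} in Section \ref{sec:one}, and Theorem \ref{thm:gap} in Section \ref{sec:gap}.

\section{Notation and some useful facts}\label{sec:notation}

\subsection{Cells and forms}

We write $X^j$ for the set of $j$-cells. A $j$-form is a real function on oriented $j$-cells which changes sign with the orientation, and $\ind_\sigma$ is the form equal to $\pm1$ on the two orientations of $\sigma$ and to $0$ elsewhere. For $\sigma=[v_1,\dots,v_d]$ put $w\sigma=[w,v_1,\dots,v_d]$. Let $\sigma_i^w$ be obtained from $\sigma$ by writing $w$ in place of $v_i$, and let $\sigma_{ij}^{w'w}$ be obtained by writing $w'$ in place of $v_i$ and $w$ in place of $v_j$. The cells $\sigma_i^w$ are the \emph{neighbors} of $\sigma$ in $w\sigma$. The coboundary of a $(d-1)$-form is
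\begin{equation}\label{eq:d1}
\delta f(w\sigma)=f(\sigma)-\sum_{i=1}^d f(\sigma_i^w).
\end{equation}
In particular,
\begin{equation}\label{eq:d2}
\delta f(w\sigma_i^{w'})=f(\sigma_i^{w'})-f(\sigma_i^w)-\sum_{j\ne i}f(\sigma_{ij}^{w'w}).
\end{equation}

The \emph{link} of a $(d-2)$-cell $\varrho$ is the graph whose vertices and edges are the $w$ and $ww'$ with $\varrho\cup\{w\}\in X^{d-1}$ and $\varrho\cup\{w,w'\}\in X^d$. The \emph{incidence graph} of $X$ is the bipartite graph joining each $(d-1)$-cell to its cofaces. We call $X$ \emph{arboreal} if its incidence graph is a tree.

\subsection{The Laplacian and the Green function}

For a form $f$ let $|f|^2$ be the sum of $f^2$ over unoriented cells. On $(d-1)$-forms we also use the weighted inner product $\langle f,g\rangle=\sum_\sigma\deg(\sigma)f(\sigma)g(\sigma)$ and its norm $\|f\|$. The upper Laplacian is the self-adjoint operator with $\langle\Delta^+f,f\rangle=|\delta f|^2$. Its spectrum lies in $[0,d+1]$, and
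\[
\lambda(X)=\inf_{f\ne0}|\delta f|^2/\|f\|^2 .
\]
One is an eigenvalue of $\mathscr A_0$ if and only if there is a nonzero square-summable $f$ with $\delta f=0$.

The measure $\mu_\sigma$ belongs to the unit vector $e=\ind_\sigma/\sqrt{\deg\sigma}$. For a positive invertible operator $H$, the Cauchy--Schwarz inequality gives $\langle H^{-1}e,e\rangle=\max_f\langle f,e\rangle^2/\langle Hf,f\rangle$. Taking $H=z-\mathscr A_0$ with $z>1$, we get
\begin{equation}\label{eq:var}
\frac{\deg\sigma}{G_\sigma(z)}=\min\left\{|\delta f|^2+(z-1)\|f\|^2\;:\;f(\sigma)=1\right\}.
\end{equation}

\section{The complexes $T^d_{k,b}$}\label{sec:T}

\subsection{An energy inequality}

For $u>0$ set
\[
a=k-1-b,\qquad m=\frac u{u+d},\qquad\alpha=u-\frac{bu}{u+1},\qquad\phi(u)=am-\alpha=k\,(1-\Phi(u)).
\]
Note that $\alpha\ge0$ if and only if $u\ge b-1$.

\begin{lem}\label{lem:block}
Let $u>0$ and $u\ge b-1$. Every square-summable $(d-1)$-form $f$ on a block $B$ with base $\sigma$ satisfies
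\[
\sum_{\tau\in B^d}\delta f(\tau)^2\ge m f(\sigma)^2-\alpha\sum_{\sigma'\text{ of type I}}f(\sigma')^2 .
\]
Equality holds if $f$ vanishes on the cells of type II and
\begin{equation}\label{eq:extremal}
f(\sigma_i^w)=\frac{f(\sigma)}{(u+d)(u+1)^{\operatorname{dist}(w_0,w)}}\qquad\text{for all }i,w .
\end{equation}
\end{lem}

\begin{proof}
Put $g(w)=\sum_if(\sigma_i^w)$. When \eqref{eq:d2} is summed over $i$, the terms of type II cancel, because $\sigma_{ij}^{w'w}$ and $\sigma_{ji}^{w'w}$ have opposite orientations. By \eqref{eq:d1} and Cauchy--Schwarz,
\[
\sum_{\tau\in B^d}\delta f(\tau)^2\ge(f(\sigma)-g(w_0))^2+\frac1d\sum_{w}\ \sum_{w'\text{ child of }w}(g(w)-g(w'))^2 .
\]
For $\kappa>0$ we have $(s-t)^2\ge\frac\kappa{1+\kappa}s^2-\kappa t^2$, with equality when $t=s/(1+\kappa)$. Apply this with $\kappa=u/d$ to the first term and with $\kappa=u$ to the others. The result is the lower bound $mf(\sigma)^2-\frac\alpha d\sum_wg(w)^2$. The lemma follows since $\alpha\ge0$ and $g(w)^2\le d\sum_if(\sigma_i^w)^2$. For the form described in the statement every step is an equality.
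\end{proof}

\begin{prop}\label{prop:energy}
Let $u>0$ and $u\ge b-1$. Every square-summable $(d-1)$-form on $T^d_{k,b}$ satisfies
\begin{equation}\label{eq:energy}
|\delta f|^2\ge km\,f(\sigma_0)^2+\phi(u)\sum_{\sigma\ne\sigma_0}f(\sigma)^2 .
\end{equation}
In particular, $\lambda(T^d_{k,b})\ge\phi(u)/k$.
\end{prop}

\begin{proof}
Each $d$-cell lies in exactly one block. Sum Lemma \ref{lem:block} over all blocks. The root receives the coefficient $km\ge\phi(u)$, and a cell of type I receives $am-\alpha=\phi(u)$. Cells of type II exist only when $b\ge1$, and they receive $(k-2)m\ge am\ge\phi(u)$. Finally, $\|f\|^2=k|f|^2$.
\end{proof}

\begin{cor}\label{cor:ladder}
For $k\ge3$ we have $\lambda(T^d_{k,1})\ge\frac1{2kd(2d+1)}$.
\end{cor}

\begin{proof}
For $b=1$ and $u=\frac1{2d}$,
\begin{equation}\label{eq:phi1}
\phi(u)=\frac{k-2}{2d^2+1}-\frac1{2d(2d+1)}\ge\frac1{2d(2d+1)}.
\end{equation}
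Now apply Proposition \ref{prop:energy}.
\end{proof}

\subsection{Finding the Green function}

On $[0,\infty)$ the function $\Phi$ is convex, starts at $\Phi(0)=1$ and tends to infinity. So for $z>1$ there is a unique $u>0$ with $\Phi(u)=z$, and it satisfies
\begin{equation}\label{eq:slope}
k\Phi'(u)=1-\frac{ad}{(u+d)^2}-\frac b{(u+1)^2}>0 .
\end{equation}

\begin{lem}\label{lem:green}
For $z>1$ and this value of $u$,
\begin{equation}\label{eq:green}
\frac1{G_{d,k,b}(z)}=z-1+m=z-\frac d{u+d}.
\end{equation}
\end{lem}

\begin{proof}
Here $\phi(u)=-k(z-1)<0$, so $\alpha>0$ and \eqref{eq:energy} applies. It gives
\[
|\delta f|^2+(z-1)\|f\|^2\ge k(z-1+m)f(\sigma_0)^2 .
\]
Define $f$ block by block, with $f(\sigma_0)=1$, with \eqref{eq:extremal} on cells of type I and with $0$ on cells of type II. In a block with base $\sigma$, the sum of $f^2$ over cells of type I is $\theta f(\sigma)^2$, where
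\[
\theta=\frac d{(u+d)^2}\Big(1-\frac b{(u+1)^2}\Big)^{-1}.
\]
Each of these cells is the base of $a$ blocks, and $a\theta<1$ by \eqref{eq:slope}. Hence $f$ is square-summable. It gives equality in \eqref{eq:energy}, and \eqref{eq:var} completes the proof.
\end{proof}

\subsection{Finding the spectral measure}

It remains to select the correct root of $\Phi(u)=z$ for complex $z$. The injectivity argument used for this is familiar from Biane's work on free convolution \cite{Bi97}.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Write $G=G_{d,k,b}$ and $\mu=\mu_{d,k,b}$. Since $\ind_{\sigma_0}$ is not an eigenform, $\mu$ is not a point mass. Cauchy--Schwarz therefore gives $\Imm(1/G(z))>\Imm z$ in the upper half-plane $\mathbb C^+$. Consequently
\[
u(z)=\frac d{z-1/G(z)}-d
\]
maps $\mathbb C^+$ analytically into itself. By Lemma \ref{lem:green} and analytic continuation, $\Phi(u(z))=z$.

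Put $\psi(u)=ad|u+d|^{-2}+b|u+1|^{-2}$, so that $k\Imm\Phi(u)=(1-\psi(u))\Imm u$. Suppose that $u,u'\in\mathbb C^+$ and $\Phi(u)=\Phi(u')\in\mathbb C^+$. Then $\psi(u),\psi(u')<1$ and
\[
0=(u-u')\Big(1-\frac{ad}{(u+d)(u'+d)}-\frac b{(u+1)(u'+1)}\Big).
\]
The second factor is nonzero by Cauchy--Schwarz. Hence $u(z)$ is the only solution of $\Phi(u)=z$ in $\mathbb C^+$.

After clearing denominators, $u(z)$ is a root of a monic polynomial whose coefficients are continuous in $z$. As $z\to x\in\mathbb R$, the set of its limit points is therefore finite and connected. So $u(z)$ extends continuously to $\mathbb R$, with $\psi(u(x))\le1$ and $\Phi(u(x))=x$. In particular $\Phi'(u(x))\ge0$ whenever $u(x)$ is real. Conversely, suppose that $\Phi(u_*)=x\in\mathbb R$, where either $\Imm u_*>0$, or $u_*$ is real and $\Phi'(u_*)>0$. Then there are points $u\in\mathbb C^+$ arbitrarily close to $u_*$ with $\Phi(u)\in\mathbb C^+$, and uniqueness gives $u(x)=u_*$.

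It follows that
\[
G(z)=\frac{u(z)+d}{z(u(z)+d)-d}
\]
extends continuously to $\mathbb R$, except at those $x$ for which $u(x)$ is a real solution of $\Phi(u)=d/(u+d)$. There are at most three such points. Away from them, Stieltjes inversion shows that $\mu$ has density $-\Imm G(x)/\pi$, which is the formula in (1). At such a point,
\[
\mu(\{x\})=\lim_{t\downarrow0}it\,G(x+it)
=\lim_{u\to u(x)}\frac{\Phi(u)-x}{\Phi(u)-d/(u+d)}
=\frac{\Phi'(u(x))}{\Phi'(u(x))+d(u(x)+d)^{-2}},
\]
which proves (2).
\end{proof}

\begin{rem}\label{rem:b0}
For $b=0$ and $v=u+d$, the equation $\Phi(u)=x$ reads $v^2-(kx+d-1)v+(k-1)d=0$. A non-real root satisfies $|xv-d|^2=d(1-x)(d+x)$, so the density is
\[
\frac{\sqrt{4(k-1)d-(kx+d-1)^2}}{2\pi(1-x)(d+x)}
\]
where the radicand is positive. The candidates for atoms are $u=-d-1$, where $\Phi'<0$, and $u=0$. The latter gives the mass $\frac{d+1-k}{d+1}$ at $1$ when $k\le d$. This is \cite[Theorem 1.1]{Ro14}.
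\end{rem}

\section{Comparison with general complexes}\label{sec:compare}

We transplant the minimizer from Lemma \ref{lem:green} to $X$. For general $X$ this is done through links, as in Garland's method \cite{Ga73} (see also \cite[Section 3]{BK26}). The point is that the links of the $d$ faces of $\sigma$ interact only in the cofaces of $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Take $b=k-1$ for the first claim and $b=0$ for the second, and let $u>0$ solve $\Phi(u)=z$. In both cases we construct $f$ with $f(\sigma)=1$ and
\begin{equation}\label{eq:goal}
|\delta f|^2+(z-1)\|f\|^2\le\deg\sigma\cdot\Big(z-1+m^2+\frac{du}{(u+d)^2}\Big)=\deg\sigma\cdot(z-1+m).
\end{equation}
By \eqref{eq:var} and \eqref{eq:green} this suffices. In both cases $f$ will equal $1/(u+d)$ on all neighbors of $\sigma$. Thus $\sigma$ and its cofaces account for the terms $z-1$ and $m^2$, and we must bound the remaining contribution by $\deg\sigma\cdot du/(u+d)^2$.

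\emph{General complexes.} Write $\sigma=[v_1,\dots,v_d]$. If $w$ has distance $n\ge1$ from $v_i$ in the link of $\sigma\setminus v_i$, put
\[
f(\sigma_i^w)=t_n:=(u+d)^{-1}(u+1)^{-(n-1)} .
\]
Put $f=0$ on all remaining cells. A cell containing two of the sets $\sigma\setminus v_i$ contains $\sigma$. So $f$ is well defined, and a $d$-cell which does not contain $\sigma$ and on which $\delta f\ne0$ corresponds to an edge in exactly one of these links. By \eqref{eq:d2}, this edge joins vertices at distances $n$ and $n+1$ for some $n\ge1$, and $|\delta f|=t_n-t_{n+1}$ on it.

Let $q=(k-1)/(u+1)^2$, which is less than $1$ by \eqref{eq:slope}. We have $k(z-1)=u-\frac{(k-1)u}{u+1}$. Hence a link vertex at distance $n$, together with its edges to distance $n+1$, contributes at most
\[
t_n^2\Big(k(z-1)+\frac{(k-1)u^2}{(u+1)^2}\Big)=t_n^2\,u(1-q).
\]
The $d$ links have at most $d(k-1)^{n-1}\deg\sigma$ such vertices in total. Summing over $n$ gives \eqref{eq:goal}.

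\emph{Arboreal complexes.} Root the incidence tree at $\sigma$. Moving away from the root, give each neighbor of a cell $\sigma'$ in a child coface the value $f(\sigma')/(u+d)$. Then $|\delta f|=m|f(\sigma')|$ on this coface. Now let $q=(k-1)d/(u+d)^2<1$. Since $k(z-1)=u-(k-1)m$, a $(d-1)$-cell of generation $n\ge1$, together with its child cofaces, contributes at most
\[
(u+d)^{-2n}\big(k(z-1)+(k-1)m^2\big)=(u+d)^{-2n}\,u(1-q).
\]
There are at most $d^n(k-1)^{n-1}\deg\sigma$ such cells, and summing again gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:compare}]
As $z\downarrow1$, the number $u$ in \eqref{eq:green} decreases to the largest solution $u_0\ge0$ of $\Phi(u)=1$. Hence $G_{d,k,b}(z)\to(u_0+d)/u_0$. For $b=k-1$ we have $u_0=k-2$, and for $b=0$ we have $u_0=\max\{0,k-1-d\}$. With \eqref{eq:visits} and Theorem \ref{thm:compare}, this proves (1) and the recurrence in (2). The bound on the atom follows from $\mu_\sigma(\{1\})=\lim_{z\downarrow1}(z-1)G_\sigma(z)$ and Remark \ref{rem:b0}.
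\end{proof}

\section{The eigenvalue one}\label{sec:one}

\subsection{Complexes of degree two}

\begin{proof}[Proof of Theorem \ref{thm:conj}(1)]
Form a graph on $X^d$ in which each $(d-1)$-cell of degree two is an edge between its cofaces, and each one of degree one is a loop at its coface. Loops count as cycles. Let $\Gamma$ be a connected component.

If $\Gamma$ has two distinct cycles, then it has a finite subgraph with more edges than vertices. For forms supported on the edges of this subgraph, the condition $\delta f=0$ is one linear equation for each of its vertices. So there is a nonzero solution.

Otherwise, choose a vertex on the unique cycle, or any vertex if there is no cycle. It has $d+1\ge3$ faces, so one of them is an edge on no cycle. The part of $\Gamma$ beyond this edge is a rooted tree without loops in which every vertex has $d$ children. Let $\tau$ be its root. On two of the edges from $\tau$ to its children, choose values $\pm1$ so that $\delta f(\tau)=0$. Below these two edges, give each neighbor of a cell $\sigma'$ in its child coface the value $f(\sigma')/d$. Put $f=0$ elsewhere. Then $\delta f=0$ by \eqref{eq:d1}, and $|f|^2=2\sum_{n\ge0}d^{-n}<\infty$.
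\end{proof}

\subsection{Counterexamples of large girth}

Corollary \ref{cor:ladder} already gives the first statement of Theorem \ref{thm:conj}(2). To match the moments we remove short cycles from the blocks. The next lemma uses the standard device of reducing a reflection group modulo a prime, as in \cite{MS04}.

\begin{lem}\label{lem:Y}
For every $g$ there is a finite $2$-regular $d$-complex $Y$ whose incidence graph has girth greater than $g$, and whose $d$-cells can be oriented so that $\sum_{\tau\in Y^d}\delta f(\tau)=0$ for all $f$.
\end{lem}

\begin{proof}
On $\mathbb Z^{d+1}$ take the symmetric form with $(e_i,e_i)=1$ and $(e_i,e_j)=-1$ for $i\ne j$, where $0\le i,j\le d$. Its determinant is $2^d(1-d)\ne0$. The reflections $s_i(x)=x-2(x,e_i)e_i$ generate the free product of $d+1$ groups of order two, because the geometric representation of a Coxeter group is faithful \cite[Sections 5.3--5.4]{Hu90}. Reduce modulo a prime so large that the form stays nondegenerate and no nonempty reduced word of length at most $\max\{g,2\}$ becomes trivial. Let $K$ be the resulting finite group and let $(\omega_i)$ be the basis dual to $(e_i)$.

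The oriented $d$-cells of $Y$ are
\[
\tau_h=\det(h)\,[(0,h\omega_0),\dots,(d,h\omega_d)],\qquad h\in K .
\]
The cells $\tau_h$ and $\tau_{h'}$ share the face omitting the $i$th vertex if and only if $h^{-1}h'$ fixes $e_i^\perp$ pointwise. The only isometries which do so are $1$ and $s_i$. Hence $Y$ is $2$-regular, and cycles in its incidence graph come from cycles in the Cayley graph of $K$. Since $\det s_i=-1$, the two cofaces of a $(d-1)$-cell induce opposite orientations on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}(2)]
Take $Y$ from Lemma \ref{lem:Y} with $g=2R+2$, and let $B$ be a block with $b=1$ and base $\sigma$. For each $\tau\in B^d$, take a new copy $Y_\tau$ of $Y$, identify one of its $d$-cells with $\tau$, and delete $\tau$ while keeping its faces. In the resulting complex $B'$ the base has degree $1$ and all other $(d-1)$-cells have degree $2$. Build a $k$-regular complex $X$ by attaching $k$ copies of $B'$ to a root and, recursively, $k-2$ copies to every new $(d-1)$-cell.

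For a deleted cell $\tau$ the expression $\delta f(\tau)$ still makes sense. By Lemma \ref{lem:Y} and Cauchy--Schwarz, $\delta f(\tau)^2\le|Y^d|\sum_{\tau'\in Y_\tau^d\setminus\{\tau\}}\delta f(\tau')^2$. Lemma \ref{lem:block} therefore gives
\[
|Y^d|\sum_{\tau'\in (B')^d}\delta f(\tau')^2\ge mf(\sigma)^2-\alpha\sum_{\sigma'\in(B')^{d-1}\setminus\{\sigma\}}f(\sigma')^2 .
\]
Summing over all copies of $B'$ yields $|Y^d|\,|\delta f|^2\ge\phi(u)|f|^2$. By \eqref{eq:phi1}, $\lambda(X)>0$.

A cycle in the incidence graph of $X$ lies in one copy of $B'$. Either it lies in one $Y_\tau$, or it crosses some $Y_\tau$ between two different faces of $\tau$. In the second case the crossing closes up through $\tau$ to a cycle of $Y$. So the girth exceeds $2R$.

The moment $\int(k(1-x))^n\,d\mu_\sigma$ is a sum over closed walks of length $2n$ from $\sigma$ in the incidence graph, each weighted by the product of its incidence signs. For $n\le R$ such a walk traces a tree and uses each edge an even number of times, so its weight is $1$. The number of these walks is the same as in $T^d_k$.
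\end{proof}

\begin{rem}
No counterexample is periodic. Suppose that $X$ has degree at most $d$, and that a group of automorphisms acts freely on $X^{d-1}$ and $X^d$ with finitely many orbits, say $n_{d-1}$ and $n_d$. Then $(d+1)n_d\le d\,n_{d-1}$. By additivity of the von Neumann dimension \cite[Chapter 1]{Lu02}, the kernel of $\delta$ has dimension at least $n_{d-1}-n_d>0$.
\end{rem}

\section{The largest spectral gap}\label{sec:gap}

\subsection{Bounds from the Green function and the energy inequality}

Since $G_\sigma(z)\le1/\lambda(X)$ for $z>1$, Corollary \ref{cor:compare}(1) gives $\Lambda(d,k)\le\frac{k-2}{k+d-2}$ for all $k\ge2$. Corollary \ref{cor:ladder} gives $\lambda(T^d_{3,1})\ge\frac1{6d(2d+1)}\ge\frac1{15d^2}$. For $k\ge4$ take $b=\lfloor k/2\rfloor$ and $u=b-1$ in Proposition \ref{prop:energy}. Then $\alpha=0$, and
\[
\lambda(T^d_{k,b})\ge\frac{(k-1-b)(b-1)}{k(d+b-1)}\ge\frac{\lfloor(k-2)^2/4\rfloor}{k(k+d-2)}\ge\frac18\cdot\frac{k-2}{k+d-2}.
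\]
This proves all of Theorem \ref{thm:gap} except the bound $\Lambda(d,3)\le C/d^2$.

\subsection{The structure of complexes of degree three}

We show that a gap much larger than $d^{-2}$ would force $X$ to resemble $T^d_{3,1}$, and then that this resemblance is incompatible with such a gap.

Suppose that no constant $C$ works. Then there is a sequence of complexes $X$ of degree at most $3$ along which
\[
\eps:=\frac1{d^2\lambda(X)}\longrightarrow0 .
\]
Since $\lambda(X)\le1$, we have $\sqrt\eps\,d\ge1$, and so $d\to\infty$. Below, $o(\cdot)$ refers to this sequence and is uniform in all choices made inside $X$. The constants in $O(\cdot)$ are absolute.

Let $\partial c(\sigma)=\sum_wc(w\sigma)$ be the adjoint of $\delta$ for the unweighted norms. Then $\partial\delta\ge\lambda(X)$. So each square-summable $(d-1)$-form $x$ has a \emph{filling} $c=\delta(\partial\delta)^{-1}x$, which satisfies
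\begin{equation}\label{eq:fill}
\partial c=x,\qquad|c|^2\le\eps d^2|x|^2 .
\end{equation}

Let $W$ be a set of $d+2$ vertices. Its \emph{sides} are the sets $W\setminus i$, $i\in W$. Put $A(W)=\{i\in W:W\setminus i\in X^d\}$, and call $W$ \emph{full} if $|A(W)|\ge0.9(d+2)$. Given an orientation of $W$ and a $d$-form $c$, let $c_W(i)$, for $i\in A(W)$, be the value of $c$ on $W\setminus i$ with the induced orientation. Let $\bar c_W$ be the mean of these values. We will use two sign rules.
\begin{itemize}
\item For distinct $i,j\in A(W)$, the cells $W\setminus i$ and $W\setminus j$ together contribute $\pm(c_W(i)-c_W(j))$ to $\partial c(W\setminus\{i,j\})$.
\item Let $Z$ be an oriented set of $d+1$ vertices, let $W=wZ$ and let $i\in A(W)\cap Z$. Give $Z\setminus i$ the orientation induced by $Z$. Then $W\setminus i$ contributes $-c_W(i)$ to $\partial c(Z\setminus i)$.
\end{itemize}

\begin{lem}\label{lem:sheets}
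Far enough along the sequence, every $d$-cell is a side of at most one full set, and every set of $d+1$ vertices is a side of at most two.
\end{lem}

\begin{proof}
Suppose that $Z$ is a $d$-cell and a side of two full sets, or that $Z$ is not a cell and is a side of three. Write these sets as $W_t=w_tZ$. The set $S=Z\cap\bigcap_tA(W_t)$ has at least $0.7d$ elements. For $i\in S$ we know all three cofaces of $Z\setminus i$, so for every $c$
\begin{equation}\label{eq:sheets}
\partial c(Z\setminus i)=c_0-\sum_tc_{W_t}(i),
\end{equation}
where $c_0=c(Z)$ in the first case and $c_0=0$ in the second.

By Ramsey's theorem, fix $N$ such that every $3$-coloring of the edges of $K_N$ has a monochromatic $K_4$. Choose disjoint sets $S_1,\dots,S_N\subset S$ of size $r=\lfloor|S|/N\rfloor$. Let $x(Z\setminus i)=3n$ for $i\in S_n$, let $x=0$ elsewhere, and let $c$ be the filling of $x$. Then $|c|^2=o(d^3)$.

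Pick one vertex from each $S_n$. By \eqref{eq:sheets}, each pair $i,j$ of picked vertices has $|c_{W_t}(i)-c_{W_t}(j)|\ge1$ for some $t$. So there is a set $Q$ of four picked vertices for which one value of $t$ serves all six pairs. For distinct $i,j\in Q$ we have $\partial c(W_t\setminus\{i,j\})=0$. Hence this cell has a third coface
\[
\tau_{ij}=(W_t\setminus\{i,j\})\cup\{y_{ij}\},\qquad y_{ij}\notin W_t,\qquad|c(\tau_{ij})|\ge1 .
\]

If all six $y_{ij}$ were one vertex $y$, then $Q$ would span a $K_4$ in the link of $\varrho=(W_t\setminus Q)\cup\{y\}$. As degrees are at most $3$, this $K_4$ would be a component of the link. Then $\sum_{i\in Q}\ind_{i\varrho}$ would lie in the kernel of $\delta$, contradicting $\lambda(X)>0$. So some triangle of $Q$ is not monochromatic under $ij\mapsto y_{ij}$, and we can name its vertices $i,j,l$ so that $y_{ij}\notin\{y_{il},y_{jl}\}$.

Adding $i$ or $j$ to $\tau_{ij}\setminus l$ then does not give a $d$-cell. Since $\partial c(\tau_{ij}\setminus l)=0$, this cell has a coface $\tau$ with $Z\setminus\tau=\{i,j,l\}$ and $|c(\tau)|\ge\frac12$.

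There are $r^N$ ways to pick the vertices, and a given triple arises from at most $r^{N-3}$ of them. We obtain at least $r^3$ different cells $\tau$. Thus $|c|^2\ge r^3/4$, a contradiction.
\end{proof}

Let $\mathcal G$ be the graph whose vertices are the full sets, two of them being adjacent if they have a common side. By Lemma \ref{lem:sheets}, $\mathcal G$ is locally finite and a common side is never a cell. Call a full set \emph{open} if it has a side which is neither a cell nor a side of another full set.

For $\sigma\in X^{d-1}$, let $H_\sigma$ be the graph whose vertices are the $(d+1)$-sets containing $\sigma$, two of them being adjacent if their union is full. By Lemma \ref{lem:sheets}, all degrees in $H_\sigma$ are at most $2$, and the cofaces of $\sigma$ have degree at most $1$. Call $\sigma$ \emph{paired} if two of its cofaces are the ends of a path of length one or two in $H_\sigma$. Since $\sigma$ has at most three cofaces, this pair is unique. Given a $d$-form $c$, let $\gamma(\sigma)$ be the contribution of the pair to $\partial c(\sigma)$.

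Each paired cell belongs to exactly one vertex or edge of $\mathcal G$, according to the length of the path:
\begin{itemize}
\item The cells belonging to a vertex $W$ are $W\setminus\{i,j\}$ with $i,j\in A(W)$. For them $|\gamma|=|c_W(i)-c_W(j)|$.
\item The cells belonging to an edge between $W_1=w_1Z$ and $W_2=w_2Z$ are $Z\setminus i$ with $i\in A(W_1)\cap A(W_2)$. There are at least $0.8d$ of them, and $|\gamma|=|c_{W_1}(i)+c_{W_2}(i)|$.
\end{itemize}

\begin{lem}\label{lem:flat}
Let $c$ be the filling of $\ind_{\sigma_*}$ for some $(d-1)$-cell $\sigma_*$. Then:
\begin{enumerate}
\item $c(\tau)=o(1)$ if $\tau$ is not a side of a full set;
\item $c_W(i)=\bar c_W+o(1)$ if $W$ is full and $i\in A(W)$;
\item $\bar c_W=o(1)$ if $W$ is open;
\item $\gamma(\sigma)=o(1)$ if $\sigma$ is paired.
\end{enumerate}
\end{lem}

\begin{proof}
For a set $Z$ of $d+1$ vertices, let $\mathcal N(Z)$ be the set of $d$-cells $(Z\setminus i)\cup\{y\}$ such that $y\notin Z$ and $Z\cup\{y\}$ is not full. We claim that
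\begin{equation}\label{eq:thin}
\sum_{\tau\in\mathcal N(Z)}c(\tau)^2=o(d).
\end{equation}
For such a cell $\tau$ there are at least $0.1d-1$ vertices $j\in Z\setminus A(Z\cup\{y\})$. For each of them,
\[
c(\tau)^2\le3\,\partial c(\tau\setminus j)^2+3\sum_{\tau'}c(\tau')^2,
\]
where $\tau'$ runs over the other cofaces of $\tau\setminus j$. By the choice of $j$, each $\tau'$ has two vertices outside $Z$. Sum over all pairs $(\tau,j)$. Each cell $\tau\setminus j$ occurs once and each $\tau'$ occurs at most twice. So the left side of \eqref{eq:thin} is at most $(3+6|c|^2)/(0.1d-1)$, and the claim follows from \eqref{eq:fill}.

For (1), take $Z=\tau$. All other cofaces of the faces of $\tau$ lie in $\mathcal N(\tau)$. Using $\partial c=\ind_{\sigma_*}$ on these $d+1$ faces, we get $(d+1)c(\tau)^2\le3+o(d)$.

For (2), take $Z=W\setminus i$. For $j\in A(W)\setminus i$, a third coface of $W\setminus\{i,j\}$ lies in $\mathcal N(Z)$ by Lemma \ref{lem:sheets}. Hence $\sum_{j\in A(W)}(c_W(i)-c_W(j))^2\le2+o(d)$, and we average over $j$.

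Finally, let $Z$ be a side which is not a cell, and let $W_t=w_tZ$ be the one or two full sets containing it. For each of the at least $0.8d$ vertices $i\in\bigcap_tA(W_t)$, the cofaces of $Z\setminus i$ other than the $W_t\setminus i$ lie in $\mathcal N(Z)$. Hence $\sum_i\big(\sum_tc_{W_t}(i)\big)^2\le3+o(d)$. By (2), $\sum_t\bar c_{W_t}=o(1)$. With one full set this is (3). With two, a second use of (2) gives (4) for cells belonging to an edge. For cells belonging to a vertex, (4) follows from (2) directly.
\end{proof}

\subsection{The upper bound in degree three}

\begin{proof}[End of the proof of Theorem \ref{thm:gap}]
Write $h_\sigma(W)=|\bar c_W|$, where $c$ is the filling of $\ind_\sigma$. This filling has absolute value at least $\frac13$ on some coface of $\sigma$. So full sets exist by Lemma \ref{lem:flat}(1), and therefore paired cells exist.

\emph{Step 1: each paired cell has its own full set.} Let $\sigma$ be paired, and apply Lemma \ref{lem:flat} to the filling of $\ind_\sigma$. By (4), $\sigma$ has a third coface $\tau_\sigma$, on which the filling is $\pm1+o(1)$. By (1), $\tau_\sigma$ is a side of a full set $W_\sigma$. For any other paired cell $\sigma'$, (4) shows that the same filling is $o(1)$ on $\tau_{\sigma'}$. With (2) and (3) we obtain
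\begin{equation}\label{eq:marks}
h_\sigma(W_\sigma)=1+o(1),\qquad h_\sigma(W)=o(1)\ \text{ if $W$ is open or $W=W_{\sigma'}$ with $\sigma'\ne\sigma$}.
\end{equation}
In particular the sets $W_\sigma$ are distinct and are not open.

The path in $H_\sigma$ which starts at $\tau_\sigma$ cannot end at a coface of $\sigma$, because the other two cofaces are joined to each other. It is therefore infinite, or its last edge is an open set. So the component of $W_\sigma$ in $\mathcal G$ is infinite or contains an open set.

Put $L_0=\lceil\sqrt\eps\,d\rceil$. Let $L$ be the minimum of $L_0$ and of all distances in $\mathcal G$ from a set $W_\sigma$ to an open set or to another set $W_{\sigma'}$. Then $1\le L=o(d)$, and a geodesic of length $L$ starts at each $W_\sigma$. Let $P_\sigma$ be its initial segment of length $\lfloor(L-1)/2\rfloor$. The paths $P_\sigma$ are vertex-disjoint, and each has at least $L/2$ vertices.

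\emph{Step 2: fillings vary little over distance $L$.} Fix a paired cell $\sigma_*$, let $c$ be the filling of $\ind_{\sigma_*}$, and put $h=h_{\sigma_*}$. Distinct full sets share no $d$-cell, so
\begin{equation}\label{eq:mass}
\sum_Wh(W)^2\le2|c|^2/d\le2\eps d .
\end{equation}
Let $J=\sum\gamma(\sigma)^2$, summed over all paired cells. This is finite because $c$ is square-summable. Let $J_W$, $J_e$ and $J_P$ be the parts of the sum belonging to a vertex $W$, to an edge $e$, and to all vertices and edges of a path $P$. Then
\begin{equation}\label{eq:variance}
\sum_{i\in A(W)}(c_W(i)-\bar c_W)^2=\frac{J_W}{|A(W)|}\le\frac{2J_W}d .
\end{equation}
For an edge $e$ between $W_1=w_1Z$ and $W_2=w_2Z$, averaging over the cells belonging to $e$ and using \eqref{eq:variance} gives
\[
(h(W_1)-h(W_2))^2\le(\bar c_{W_1}+\bar c_{W_2})^2=O\big((J_e+J_{W_1}+J_{W_2})/d\big).
\]
By Cauchy--Schwarz, every path $P$ of length at most $L$ satisfies
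\begin{equation}\label{eq:osc}
\big(\max_Ph-\min_Ph\big)^2=O(LJ_P/d).
\end{equation}
Hence $h(W_\sigma)^2\le\frac4L\sum_{W\in P_\sigma}h(W)^2+O(LJ_{P_\sigma}/d)$. Summing over the disjoint paths $P_\sigma$ and using \eqref{eq:mass}, we get
\[
\sum_\sigma h(W_\sigma)^2\le\frac{8\eps d}L+O(LJ/d).
\]
On the other hand, $\gamma(\sigma)=\partial c(\sigma)\pm c(\tau_\sigma)$. Since the $W_\sigma$ are distinct, \eqref{eq:variance} gives
\[
J\le2+2\sum_\sigma c(\tau_\sigma)^2\le2+4\sum_\sigma h(W_\sigma)^2+\frac{8J}d .
\]
As $L=o(d)$, the last two displays imply $J=O(1+\eps d/L)$. By \eqref{eq:osc}, $h$ therefore varies by $O(\sqrt{L/d+\eps})=o(1)$ along every path of length at most $L$.

\emph{Step 3: the contradiction.} If $L<L_0$, choose $\sigma_*$ so that $W_{\sigma_*}$ is at distance $L$ from an open set or from another $W_{\sigma'}$. Then Step 2 contradicts \eqref{eq:marks}. If $L=L_0$, then Step 2 gives $h\ge\frac12$ along a geodesic of length $L_0$ from $W_{\sigma_*}$. By \eqref{eq:mass}, $\sqrt\eps\,d/4\le2\eps d$, which is impossible as $\eps\to0$.
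\end{proof}

\end{document}
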